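\documentclass[12pt,letterpaper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{booktabs}
\usepackage{tikz}
\usepackage[round,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{\bfseries A Short Proof of the Posted-Price Theorem\\ for Training Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of a theorem of Huang, Zhao, and Zhong (2026): under a regularity condition, a seller of training data maximizes revenue by offering full information at one price. We index buyers by the reciprocal of their contamination rate. In this coordinate, incentive compatibility bounds the height of the payment schedule and the area under it, and regularity says that the density of buyers is nonincreasing. A posted price puts the whole area where the density is highest. The argument covers both hypothesis testing and multiclass classification. It uses no convexity of the buyer's rent, no payment formula, and no divergence theorem.
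\end{abstract}

\section{Introduction}

Firms that deploy classifiers often buy labeled data to add to what they already own. The worth of a supplement depends on how often the existing classifier fails and on which failures it makes, and the vendor observes neither. \citet{HZZ}, henceforth HZZ, model this market. Their buyer's type is an information structure, which he may combine with the supplement as he likes. Their main result is that, under the regularity condition of \citet{MM}, no menu earns more than a fully informative dataset at a single price. They prove this for hypothesis testing (their Theorem~2) and for multiclass classification with contaminated labels (their Theorem~3).

This paper gives a simpler proof of both statements. The existing proofs show that the buyer's rent is convex, recover payments from its derivative, and then express revenue through the rent. We bound payments directly, after a change of units. If a fraction $\varepsilon$ of the buyer's predictions is contaminated, index him by $z=1/\varepsilon$, the number of predictions per contaminated one. Let $\bar v$ be the error rate of a fully contaminated buyer, and let $p$ be his error plus his payment under a given mechanism.

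The proof consists of three observations. First, nobody pays more than $p$. Second, for each kind of contamination, the area under the payment schedule $t(z)$ is at most $\bar v-p$. Third, regularity says exactly that the density of $z$ is nonincreasing. The seller therefore wants to charge $p$ from $z=1$ onward until the area runs out, and that schedule is the posted price $p$.

\subsection*{An Illustrative Example: Spot Checks or a Full Audit.}

A platform's binary classifier errs with probability $v\le\frac12$. It performs as if a fraction $\varepsilon=2v$ of its predictions were guesses, so $z=1/(2v)$ and $\bar v=\frac12$. A vendor offers a full audit, which reveals the truth, for $0.3$. She also offers spot checks, which reveal the truth half the time, for $0.1$. The platform compares the costs $0.3$, $v/2+0.1$, and $v$. It buys the audit if $z\le\frac54$ and the spot checks if $\frac54<z\le\frac52$. Here $p=0.3$, and the area under the schedule is $0.2=\bar v-p$.

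If the vendor withdraws the spot checks, the audit sells to all $z\le\frac53$. The area is still $0.2$, but part of it has moved to the left (Figure~\ref{fig:area}). When the two error probabilities are uniform on their triangle, $z$ has density $2/z^3$, and the move raises revenue from $0.156$ to $0.192$. The proof shows that every mechanism can be rearranged in this way.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[x=4cm,y=7.5cm,font=\small]
 \fill[blue!15] (1.25,.1) rectangle (1.6667,.3);
 \fill[orange!25] (1.6667,0) rectangle (2.5,.1);
 \draw[->] (1,0)--(2.8,0) node[right] {$z$};
 \draw[->] (1,0)--(1,.36) node[above] {payment};
 \draw[thick] (1,.3)--(1.25,.3)--(1.25,.1)--(2.5,.1)--(2.5,0);
 \draw[thick,dashed] (1.25,.3)--(1.6667,.3)--(1.6667,0);
 \node at (1.458,.2) {gained};
 \node at (2.083,.05) {lost};
 \node[left] at (1,.3) {$0.3$};
 \node[left] at (1,.1) {$0.1$};
 \node[below] at (1,0) {$1$};
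 \node[below] at (1.25,0) {$5/4$};
 \node[below] at (1.6667,0) {$5/3$};
 \node[below] at (2.5,0) {$5/2$};
\end{tikzpicture}
\caption{The menu (solid) and the posted price (dashed). The shaded areas are equal.}
\label{fig:area}
\end{figure}

\subsection*{Related Literature}

The closest paper is HZZ. The model and the theorems are theirs. So are Blackwell monotonicity, its use to select the comparison price $p$, and the two properties of the contamination space in Lemma~\ref{lem:space}. We reprove everything we use. Our contribution is the revenue comparison, which Section~\ref{sec:compare} sets beside theirs.

The problem belongs to the literature on selling experiments to a privately informed decision maker \citep{BBS}. \citet{KSY} characterize when a posted price is optimal if the buyer's type is a prior and a payoff function. They measure payoffs as losses, as we do, and work with a signed measure in the manner of \citet{DDT}.

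Our proof also draws on multidimensional screening. Splitting the type space into lines follows \citet{Armstrong} and \citet{HH}. Along each line, regularity is the decreasing marginal revenue condition of \citet{CheGale}, which yields deterministic prices in \citet{DHP} and \citet{GILL}.

Methodologically, the ingredients are classical. Reading the reciprocal of a taste parameter as a marginal utility of money is a textbook device \citep[Chapter~2]{Tirole}. Our area bound is one half of the envelope argument of \citet{Myerson}, with the payment playing the part of the allocation. The last step is the inequality of \citet{Steffensen}, also known as the bathtub principle \citep[Theorem~1.14]{LL}, and we include its proof.

Section~\ref{sec:model} recalls the model and Section~\ref{sec:bound} gives the argument. Sections~\ref{sec:testing} and~\ref{sec:multi} check its assumptions in the two settings. Section~\ref{sec:discussion} compares the proofs.

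\section{Model}\label{sec:model}

\paragraph{Decision problem and private datasets.}
The buyer must guess a state $\omega$ that is uniform on $\{1,\dots,m\}$. A correct guess pays one and a wrong guess pays zero. His type is a \emph{dataset} $P$, the $m\times n$ matrix of joint probabilities of $\omega$ and a private label $s\in S=\{1,\dots,n\}$. Types lie in a set $\Theta$ and have law $F$. Using $s$ alone, he errs with probability
\[
 v(P)=1-\sum_{s}\max_\omega P(\omega,s),
\]
which is also his value for full information.

\paragraph{Direct mechanisms.}
Each report $r\in\Theta$ is assigned an experiment $E_r(y\mid\omega)$ with finitely many outcomes, a recommended guess $\sigma_r(s,y)$, and a payment $t_r\ge0$ that is Borel in $r$. Experiments cost the seller nothing. The buyer reports and pays before seeing $s$ and $y$, which are independent given $\omega$. If he then uses a rule $\sigma$, his error is
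\[
 e_r(P,\sigma)=\sum_{\omega,s,y}P(\omega,s)\,E_r(y\mid\omega)\,\mathbf 1\{\sigma(s,y)\ne\omega\}.
\]
Write $e_r(P)=e_r(P,\sigma_r)$. This is a linear function of the matrix $P$ with nonnegative coefficients. The \emph{cost} of type $P$ is $c(P)=e_P(P)+t_P$.

\paragraph{Designer's problem.}
The seller maximizes $\int t_P\,dF(P)$ subject to
\begin{align}
 c(P)&\le e_r(P,\sigma)+t_r &&\text{for all $P,r\in\Theta$ and all rules $\sigma$},\tag{IC}\label{IC}\\
 c(P)&\le v(P) &&\text{for all $P\in\Theta$}.\tag{IR}\label{IR}
\end{align}
This is the program of HZZ, with each payoff written as one minus a cost.

Write $P\succeq_B Q$ if $Q=PG$ for a stochastic matrix $G$ \citep{Blackwell}. Such a type $P$ can report $Q$, pass his label through $G$, and follow $\sigma_Q$. This is a lottery over rules, and its expected error is $e_Q(Q)$. So \eqref{IC} implies Blackwell monotonicity:
\begin{equation}
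 c(P)\le c(Q)\qquad\text{whenever }P,Q\in\Theta\text{ and }P\succeq_B Q.\tag{BM}\label{BM}
\end{equation}

\paragraph{Posted prices.}
The \emph{posted price} $p$ reveals $\omega$ for the payment $p$ to types with $v(P)\ge p$. Other types receive nothing, pay nothing, and use their own labels optimally. It satisfies \eqref{IC} and \eqref{IR} and earns $p\Pr\{v(P)\ge p\}$. This revenue is upper semicontinuous on $[0,1]$, so a best price exists. It therefore suffices to show that each feasible mechanism earns at most as much as some posted price.

\section{Two bounds on payments}\label{sec:bound}

In both applications, a type mixes a clean dataset $C_h$ with a noisy dataset $N_h$. The index $h\in\mathcal H$ describes the kind of contamination:
\begin{equation}\label{eq:mix}
 \Theta=\{P_{\varepsilon,h}=(1-\varepsilon)C_h+\varepsilon N_h:\ \varepsilon\in[0,1],\ h\in\mathcal H\}.
\end{equation}
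The law $F$ is induced by a random pair $(\varepsilon,h)$. We need two properties, for some constant $\bar v$ and all $\varepsilon,h,h'$:
\begin{align}
 v(P_{\varepsilon,h})&=\bar v\,\varepsilon,\tag{V}\label{V}\\
 P_{\varepsilon,h}&\succeq_B N_{h'}.\tag{G}\label{G}
\end{align}

\begin{proposition}\label{prop:main}
Assume \eqref{V} and \eqref{G}. Suppose that, conditional on almost every $h$, the variable $z=1/\varepsilon$ has a nonincreasing density $\phi_h$ on $(1,\infty)$. Then a posted price is optimal.
\end{proposition}

\begin{proof}
Take any mechanism satisfying \eqref{IC} and \eqref{IR}.

\medskip\noindent\textbf{Step 1: Bound the height.}
By \eqref{G} and \eqref{BM}, all the types $N_h$ have the same cost $p$, and no type has a higher cost. Errors are nonnegative, so
\begin{equation}\label{eq:height}
 0\le t_P\le p\qquad(P\in\Theta).
\end{equation}

\medskip\noindent\textbf{Step 2: Bound the area.}
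Fix $h$. For $z\ge1$, let $P_z=P_{1/z,h}$, let $t(z)$ be its payment, and put $\psi(z)=z\,c(P_z)$. The matrix $zP_z=N_h+(z-1)C_h$ is entrywise nondecreasing in $z$. Hence \eqref{IC}, for type $P_z$ reporting $r=P_{z+\delta}$ with $\delta>0$, gives
\[
 \psi(z)\le z\,e_r(P_z)+z\,t_r\le(z+\delta)\,e_r(P_{z+\delta})+z\,t_r=\psi(z+\delta)-\delta\,t(z+\delta).
\]
So $\psi$ is nondecreasing. Also $\psi(1)=p$, and $\psi\le\bar v$ by \eqref{IR} and \eqref{V}. Integrating the display over $z\in[1,b]$ gives
\[
 \delta\int_{1+\delta}^{b+\delta}t\ \le\ \int_b^{b+\delta}\psi-\int_1^{1+\delta}\psi\ \le\ \delta(\bar v-p).
\]
Divide by $\delta$, then let $b\to\infty$ and $\delta\to0$:
\begin{equation}\label{eq:area}
 \int_1^\infty t(z)\,dz\le\bar v-p.
\end{equation}

\medskip\noindent\textbf{Step 3: Move the area to the left.}
If $p=0$ or $p=\bar v$, then \eqref{eq:height} or \eqref{eq:area} makes revenue zero. Otherwise let $z^*=\bar v/p>1$. By \eqref{V}, the posted price $p$ collects $t^*(z)=p\,\mathbf 1\{z\le z^*\}$, whose integral over $(1,\infty)$ is $\bar v-p$. By \eqref{eq:height} and the monotonicity of $\phi_h$, both $t^*-t$ and $\phi_h-\phi_h(z^*)$ are nonnegative before $z^*$ and nonpositive after it. Their product is nonnegative, so by \eqref{eq:area},
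\[
 \int_1^\infty(t^*-t)\,\phi_h\ \ge\ \phi_h(z^*)\int_1^\infty(t^*-t)\ \ge\ 0 .
\]
Since $p$ does not depend on $h$, averaging over $h$ shows that the posted price $p$ earns at least as much as the mechanism.
\end{proof}

\section{Hypothesis testing}\label{sec:testing}

Let $m=n=2$. After the labels are named so that following them is optimal, a type is
\[
 P_x=\begin{pmatrix}\frac12-\alpha&\alpha\\[2pt]\beta&\frac12-\beta\end{pmatrix},
 \qquad x=(\alpha,\beta)\in D=\{x\in\mathbb R_+^2:\alpha+\beta\le\tfrac12\}.
\]
Here $\alpha$ and $\beta$ are the probabilities of a false positive and a false negative.\footnote{The type space may contain both namings of each dataset. They are garblings of each other, so they have equal costs by \eqref{BM}. Give both the more expensive of their two contracts, renaming the labels in the recommendation as needed. This preserves \eqref{IC} and \eqref{IR} and weakly raises revenue. Payments then depend only on $x$, and it suffices to bound revenue on $\{P_x:x\in D\}$.} Let $x$ have a positive $C^1$ density $f$ on $D$.

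\begin{theorem}[HZZ, Theorem~2]\label{thm:testing}
If $3f(x)+x\cdot\nabla f(x)\ge0$ on $D$, then a posted price is optimal.
\end{theorem}

\begin{proof}
Write $x=\frac\varepsilon2(h,1-h)$ with $\varepsilon,h\in[0,1]$. Then $P_x$ has the form \eqref{eq:mix} with
\[
 C_h=\frac12\begin{pmatrix}1&0\\0&1\end{pmatrix},\qquad
 N_h=\frac12\begin{pmatrix}1-h&h\\1-h&h\end{pmatrix}.
\]
Property \eqref{V} holds because $v(P_x)=\alpha+\beta=\varepsilon/2$. Property \eqref{G} holds because any type can discard his label and toss a coin.

The map $(h,z)\mapsto x=(h,1-h)/(2z)$ has Jacobian $1/(4z^3)$, so $(h,z)$ has density $f(x)/(4z^3)$. Since $\partial x/\partial z=-x/z$, the derivative of this density in $z$ is
\[
 -\frac{3f(x)+x\cdot\nabla f(x)}{4z^4}\le0 .
\]
Proposition~\ref{prop:main} applies.
\end{proof}

\section{Multiclass classification}\label{sec:multi}

We now turn to the generalized contamination space of HZZ. The labels are partitioned into nonempty groups $S_1,\dots,S_k$. All buyers share a clean dataset $C$. Its rows have disjoint supports, and row $\omega$ is supported in a single group $S_{\ell(\omega)}$. A fixed $k\times k$ stochastic matrix $R$ describes confusion between groups. It is nonsingular, and the off-diagonal entries of $R^{-1}$ are nonpositive.

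With probability $\varepsilon$, a clean label is replaced as follows. Its group is passed through $R$, giving a group $i$, and a new label is drawn from $h_i\in\Delta(S_i)$. Let $J$ be the $n\times k$ zero--one matrix that sends each label to its group, and let $B_h$ be the $k\times n$ matrix with rows $h_1,\dots,h_k$. The type space is \eqref{eq:mix} with
\[
 \mathcal H=\Delta(S_1)\times\dots\times\Delta(S_k)\subset\mathbb R^n,\qquad C_h=C,\qquad N_h=CJRB_h .
\]
The vector $x=\varepsilon h$ ranges over $\mathcal D=\{\varepsilon h:\varepsilon\in[0,1],\,h\in\mathcal H\}$, which has dimension $d=n-k+1$. Let $x$ have a positive $C^1$ density $f$ with respect to $d$-dimensional Lebesgue measure on $\mathcal D$.

\begin{theorem}[HZZ, Theorem~3]\label{thm:multi}
If $(d+1)f(x)+x\cdot\nabla f(x)\ge0$ on $\mathcal D$, then a posted price is optimal.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:space} in the appendix verifies \eqref{V} and \eqref{G}. The set $\mathcal D$ is a pyramid with apex $0$ and a base $\mathcal H$ of dimension $d-1$. Its cross-section at level $\varepsilon$ is $\varepsilon\mathcal H$. Up to a constant factor, its volume element is therefore $\varepsilon^{d-1}\,d\varepsilon\,dh=z^{-d-1}\,dz\,dh$, where $dh$ is Lebesgue measure on $\mathcal H$ (a unit mass if $d=1$). So the density of $(h,z)$ is proportional to $z^{-d-1}f(h/z)$. With $x=h/z$, its derivative in $z$ is
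\[
 -z^{-d-2}\bigl[(d+1)f(x)+x\cdot\nabla f(x)\bigr]\le0 .
\]
Proposition~\ref{prop:main} applies.
\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{Comparison with the earlier proofs}\label{sec:compare}

HZZ give three arguments. The one for their Theorem~2 passes through a revelation principle, a normalization of contracts, and the characterization of \citet{Rochet}. The other two avoid those steps and are the simplest earlier proofs we know. Their Appendix~C.2 proves Theorem~3. Their Appendix~C.3 treats two states line by line, and its method adapts to the contamination space. Table~\ref{tab:compare} lists what each needs beyond \eqref{V}, \eqref{G}, and \eqref{BM}, which all of these proofs share.

\begin{table}[htbp]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
 & HZZ, Appendix C.2 & HZZ, Appendix C.3 & This paper\\
\midrule
Shape of the rent & convex and Lipschitz & convex and Lipschitz & not needed\\
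 & on $\mathcal D$ & on each line & \\[3pt]
Payments & a.e.\ gradient formula & right derivative, read & one instance of (IC),\\
 & & as a lottery over prices & integrated\\[3pt]
Revenue & divergence theorem & Tonelli and Jensen & sign of a product\\
\bottomrule
\end{tabular}
\caption{Ingredients of the revenue comparison.}
\label{tab:compare}
\end{table}

Along a line, Step~2 uses incentive constraints in one direction only, from a noisier buyer toward a cleaner one. Smoothness and positivity of $f$ play no role in Proposition~\ref{prop:main}. Theorem~\ref{thm:multi} thus holds for any Borel density such that $\varepsilon^{d+1}f(\varepsilon h)$ is nondecreasing in $\varepsilon$ for every $h$. The new coordinate also explains the coefficient $d+1$: it is the exponent in the Jacobian.

\subsection{Private clean components}

Because $C_h$ may vary with $h$, the proof also gives the remaining posted-price theorem of HZZ, their Theorem~6. There $m=2$ and $\Theta$ contains every dataset with $n$ labels. As they note, a type with $0<v(P)<\frac12$ has the form \eqref{eq:mix} with
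\[
 \varepsilon=2v(P),\qquad N(\omega,s)=\min_{\omega'}P(\omega',s)/\varepsilon,\qquad C=(P-\varepsilon N)/(1-\varepsilon),\qquad h=(C,N).
\]
The rows of $C$ have disjoint supports and the rows of $N$ are equal, so \eqref{V} and \eqref{G} hold with $\bar v=\frac12$.

Their assumption is that, among these types, $\rho_h(p)=p\Pr\{v\ge p\mid h\}$ is concave on $[0,\frac12]$ for almost every $h$. The conditional distribution function of $z$ is $2z\,\rho_h(1/(2z))$. This is a perspective of a concave function and hence is concave. So $z$ has a nonincreasing density on $(1,\infty)$, and Steps~1--3 apply to these types. Types with $v=0$ pay nothing. Types with $v=\frac12$ pay at most $p$ by \eqref{eq:height}, and the posted price collects $p$ from them. A posted price is again optimal.

\appendix
\section{Proof for the contamination space}

The two properties below are part of Lemma~7 of HZZ. We derive both from the standard splitting of a matrix with nonpositive off-diagonal entries.

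\begin{lemma}\label{lem:space}
The type space of Section~\ref{sec:multi} satisfies \eqref{V} and \eqref{G}.
\end{lemma}

\begin{proof}
The rows of $R^{-1}$ sum to one and its off-diagonal entries are nonpositive. For large $\lambda>0$, the matrix $T=I-(R^{-1}-I)/\lambda$ is therefore stochastic, and
\begin{equation}\label{eq:split}
 R^{-1}=I+\lambda(I-T).
\end{equation}

\emph{Property \eqref{V}.}
Multiplying \eqref{eq:split} by $R$ gives $(1+\lambda)R=I+\lambda TR$. So an off-diagonal entry of $R$ is at most $\lambda/(1+\lambda)$ times the largest entry in its column, and each column is maximized on the diagonal. For $s\in S_i$ we have $N_h(\omega,s)=R_{\ell(\omega),i}\,h_i(s)/m$. If $C(\omega,s)>0$, then $\ell(\omega)=i$, so $\omega$ maximizes column $s$ of both $C$ and $N_h$. If column $s$ of $C$ is zero, a common maximizer exists trivially. Hence
\[
 v(P_{\varepsilon,h})=(1-\varepsilon)v(C)+\varepsilon v(N_h)
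 =\varepsilon\Bigl(1-\frac1m\sum_{i}\max_\omega R_{\ell(\omega),i}\Bigr),
\]
and the last factor does not depend on $h$.

\emph{Property \eqref{G}.}
Put $\mu=(1-\varepsilon)\lambda$. By $B_hJ=I$ and \eqref{eq:split},
\[
 P_{\varepsilon,h}J=CJR\bigl[(1-\varepsilon)R^{-1}+\varepsilon I\bigr]=CJR\bigl[(1+\mu)I-\mu T\bigr].
\]
The last bracket has inverse $G=\sum_{j\ge0}\mu^j(1+\mu)^{-j-1}T^j$, which is stochastic. Thus $JGB_{h'}$ is stochastic and $P_{\varepsilon,h}\,JGB_{h'}=CJRB_{h'}=N_{h'}$.
\end{proof}

\end{document}
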